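\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newcommand{\ju}[1]{[\![{#1}]\!]}
\newcommand{\vct}[1]{\mathbf{#1}}
\newcommand{\curl}{\mathrm{curl}}
\newcommand{\dvg}{\mathrm{div}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Nd}{\mathit{N}}
\newcommand{\RT}{\mathit{RT}}
\newcommand{\vB}{\vct{B}}
\newcommand{\vD}{\vct{D}}
\newcommand{\vF}{\vct{F}}
\newcommand{\vG}{\vct{G}}
\newcommand{\vH}{\vct{H}}
\newcommand{\vX}{\vct{X}}
\newcommand{\vHs}{\vH_{\mathrm{src}}}
\newcommand{\vhH}{\hat{\vH}}
\newcommand{\vtH}{\tilde{\vH}}
\newcommand{\vf}{\vct{f}}
\newcommand{\vg}{\vct{g}}
\newcommand{\vj}{\vct{j}}
\newcommand{\vu}{\vct{u}}
\newcommand{\vw}{\vct{w}}
\newcommand{\vx}{\vct{x}}
\newcommand{\vrho}{\boldsymbol{\rho}}
\newcommand{\vsig}{\boldsymbol{\sigma}}
\newcommand{\vtau}{\boldsymbol{\tau}}
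\newcommand{\vtht}{\boldsymbol{\theta}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title[Asymptotic exactness of equilibrated error estimators]{Asymptotic exactness of locally equilibrated a posteriori error estimators for magnetostatic and diffusion problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Equilibrated \textit{a posteriori} error estimators bound the finite element error from above with constant one. When they are computed on vertex patches, the known lower bounds contain a generic constant. We prove that this constant can be made to tend to one as well. For N\'ed\'elec elements of degree $k$ and local problems of degree $m$, the efficiency index is at most $1+C(k^{-4s}+(k/m)^{4s})$, up to data oscillation, on every shape-regular mesh and for every solution, however singular. Here $s>0$ is a regularity exponent of the operator, and any $s<1/2$ is allowed for a scalar Lipschitz continuous permeability. The reason is that local equilibration is asymptotically as good as solving the global dual problem. We prove this comparison for every $m\geq k$, including curved domains and variable tensor-valued permeabilities. At fixed $k$, larger patches have the same effect as a larger degree. The results on vertex patches also hold for the standard equilibrated flux estimator for the Poisson problem. Finally, we show that no local equilibration has a better exponent in $k$ on all Lipschitz polyhedra, and that $m/k\to\infty$ is necessary for singular solutions.
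\end{abstract}

\maketitle

\section{Introduction}
We study how accurately a guaranteed and locally computed \textit{a posteriori} estimator can determine the finite element error. Our main model is the magnetostatic equation $\nabla\times(\mu^{-1}\nabla\times\vu)=\vj$, discretised with N\'ed\'elec elements of degree $k$.

Residual-type estimators for this equation \cite{beck00} satisfy
\begin{align*}
c_0\,\text{estimator}\leq\text{error}\leq c_1\,\text{estimator}
\end{align*}
up to data oscillation, with two unknown constants. Equilibration, which goes back to Prager and Synge \cite{prager47}, gives $c_1=1$. A local equilibration was found by Braess and Sch\"oberl \cite{braess08} for $k=1$ and by Gedicke, Geevers, and Perugia \cite{ggp20} for all $k$. Variants for which $c_0$ does not depend on $k$ followed in \cite{ggps21,cfv23,cf23}, building on the theory for the Poisson problem \cite{destuynder99,braess09,ern15,ern20}. In all these works $c_0$ remains a generic constant, and the same is true in the recent convergence analysis \cite{cdgv26}. Computations are much more favourable than this theory. The efficiency index, i.e.\ the ratio of estimator and error, lies between about 1 and 2 in \cite{ggp20}, and some experiments in \cite{ern15} suggest that it tends to one.

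An estimator whose efficiency index tends to one is called \emph{asymptotically exact}. The classical results of this kind concern sufficiently smooth solutions. They rely on mesh symmetry, smoothing, or averaging over large patches \cite{duran91,bank03,hoffmann01}, and they give no guaranteed bound. An equilibrated estimator is asymptotically exact if and only if the equilibrated field is of higher accuracy than the finite element solution; see \cite{vejchodsky12}. This can be arranged by solving a global dual problem in a richer space. The drawback is that this problem is larger than the original one. The existing theory does not show whether problems on vertex patches can achieve the same, since it loses a fixed factor in the localisation even if these problems are solved exactly.

In this paper, we show that this loss disappears as $k$ grows, uniformly in the mesh and the solution. We use the construction of \cite{ggp20} and the vertex-patch correction of \cite{ggps21}, with one additional term on the right-hand side and with an auxiliary degree $m\geq k$. Theorem~\ref{thm:locglob} compares the resulting field with the solutions of global dual problems. From it we obtain, in Theorem~\ref{thm:exact}, bounds of the form
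\begin{align*}
\text{error}\leq\text{estimator}\leq\Big(1+Ck^{-4s}+C(k/m)^{4s}\Big)\,\text{error}
\end{align*}
up to data oscillation. No smoothness of the solution, structure of the mesh, or saturation condition is assumed. The indicators also reproduce the distribution of the error over the elements. If the patches are $L$ elements wide, then $k^{-4s}$ improves to $(Lk^2)^{-2s}$, which gives asymptotic exactness at fixed degree. The setting includes curved boundaries and varying permeabilities, the two extensions asked for in \cite{ggp20}; reliability and efficiency for the latter were already discussed in \cite{ggps21}. To our knowledge, this is the first proof that a guaranteed estimator on vertex patches is asymptotically exact on general meshes, even for the Poisson problem.

The proof rests on the fact that a Galerkin error is small in weak norms, so that it almost commutes with a partition of unity. Under mesh refinement and on subdomains of fixed size, this principle underlies the local two-grid methods of Xu and Zhou \cite{xu00}. We need it at the scale of a single element, on arbitrarily graded meshes, and with the right power of $k$.

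The paper is organised as follows. Section~\ref{sec:fem} fixes the problem and its discretisation. Section~\ref{sec:est} constructs the estimator and proves its asymptotic exactness. Section~\ref{sec:flux} treats the equilibrated flux estimator for diffusion problems, Section~\ref{sec:sharp} shows what no local equilibration can achieve, and Section~\ref{sec:conclusion} concludes. The approximation and regularity results are proven in two appendices.

\section{The magnetostatic problem and its discretisation}
\label{sec:fem}
Let $\Omega\subset\mathbb{R}^3$ be a simply connected Lipschitz polyhedron with connected boundary. The permeability $\mu$ is a field of symmetric matrices with eigenvalues in $[\mu_0,\mu_1]$, $\mu_0>0$, and the current density $\vj\in L^2(\Omega)^3$ is divergence-free. We write $(\cdot,\cdot)_D$ and $\|\cdot\|_D$ for the $L^2(D)$ inner product and norm, set $\|\vF\|_{\mu,D}:=\|\mu^{1/2}\vF\|_D$, and omit $D$ if $D=\Omega$. The magnetic field is $\vH:=\mu^{-1}\nabla\times\vu$, where $\vu\in H_0(\curl;\Omega)$ solves
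\begin{align}
\label{eq:WF}
(\mu^{-1}\nabla\times\vu,\nabla\times\vw)&=(\vj,\vw) &&\forall\vw\in H_0(\curl;\Omega).
\end{align}

Let $\Th$ be a conforming tetrahedral mesh of $\Omega$, and let $h_T$ be the diameter of $T\in\Th$. We denote by $P_n^{-1}(\Th)$ the discontinuous piecewise polynomials of degree at most $n$, by $\Pi_n$ the componentwise $L^2$ projection onto them, and by $\nabla_h$ the elementwise gradient. The Lagrange space is $P_n(\Th):=P_n^{-1}(\Th)\cap H^1(\Omega)$. The N\'ed\'elec space $\Nd_n(\Th)\subset H(\curl;\Omega)$ and the Raviart--Thomas space $\RT_n(\Th)\subset H(\dvg;\Omega)$ are built from
\begin{align*}
\Nd_n(T)&:=P_{n-1}(T)^3+\vx\times P_{n-1}(T)^3, & \RT_n(T)&:=P_{n-1}(T)^3+\vx P_{n-1}(T).
\end{align*}
For $k\geq1$, let $\Nd_{k,0}(\Th):=\Nd_k(\Th)\cap H_0(\curl;\Omega)$. The discrete field is $\vH_h:=\mu^{-1}\nabla\times\vu_h$, where $\vu_h\in\Nd_{k,0}(\Th)$ solves
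\begin{align}
\label{eq:FEM}
(\mu^{-1}\nabla\times\vu_h,\nabla\times\vw)&=(\vj,\vw) &&\forall\vw\in\Nd_{k,0}(\Th).
\end{align}
Neither $\vH$ nor $\vH_h$ depends on the gauge. The quantities to be estimated are
\begin{align*}
e_h:=\|\vH-\vH_h\|_\mu,\qquad e_T:=\|\vH-\vH_h\|_{\mu,T}.
\end{align*}

We set $V:=H^1(\Omega)$, except in Section~\ref{sec:flux}, where $V:=H^1_0(\Omega)$. In both cases,
\begin{align*}
Z:=\{\vB\in L^2(\Omega)^3\;|\;(\vB,\nabla v)=0\ \forall v\in V\},\quad V_n:=V\cap P_n(\Th),\quad Z_n:=Z\cap\RT_n(\Th).
\end{align*}
Fields in $Z_n$ are piecewise of degree at most $n-1$. For $V=H^1(\Omega)$, the exact sequence property gives $Z=\nabla\times H_0(\curl;\Omega)$ and $Z_n=\nabla\times\Nd_{n,0}(\Th)$. Every $\vf\in L^2(\Omega)^3$ has a unique and $L^2$-stable Helmholtz decomposition
\begin{align}
\label{eq:helm}
\vf=\mu\nabla v+\vB,\qquad v\in V,\quad\vB\in Z.
\end{align}

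\section{An asymptotically exact equilibration-based error estimator}
\label{sec:est}
A field $\vG\in H(\curl;\Omega)$ is \emph{equilibrated} if $\nabla\times\vG=\vj$. Our starting point is the Prager--Synge identity.

\begin{thm}[{\cite[Thm.~10]{braess08}}]
Every equilibrated field $\vG$ satisfies
\begin{align}
\label{eq:PS}
\|\vG-\vH_h\|_\mu^2=e_h^2+\|\vG-\vH\|_\mu^2.
\end{align}
\end{thm}

\begin{proof}
The field $\vG-\vH$ is a gradient, and $\mu(\vH-\vH_h)\in Z$.
\end{proof}

\subsection{Assumptions}
\label{sec:ass}
The patches are taken from a conforming tetrahedral mesh $\cK$ of which $\Th$ is a refinement. The main case is $\cK=\Th$. For a vertex $a$ of $\cK$, let $\psi_a$ be its hat function, $\omega_a$ its patch, and $h_a$ the diameter of $\omega_a$. We assume the following.
\begin{itemize}
\item[A1.] The permeability $\mu$ is Lipschitz continuous on each member of a fixed finite partition of $\Omega$ into polyhedra, and $\cK$ is aligned with this partition.
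\item[A2.] The number $s\in(0,1/2)$ is such that $\|\nabla v\|_{H^s(\Omega)}\leq C\|\vf\|_{H^s(\Omega)}$ in \eqref{eq:helm} for all $\vf\in H^s(\Omega)^3$.
\item[A3.] The current is given in the form $\vj=\nabla\times\vHs$ with a source field $\vHs\in H(\curl;\Omega)$.
\end{itemize}
Assumption A2 only fixes notation. Under A1 such an $s$ always exists, and every $s<1/2$ is admissible if $\mu$ is scalar and Lipschitz continuous in $\Omega$; see Appendix~\ref{app:reg}. In A3 one may think of a Biot--Savart field. If $\vj\in\RT_k(\Th)$, we take $\vHs\in\Nd_k(\Th)$, and this field never has to be computed. All integrals are assumed to be evaluated exactly.

Throughout, $C$ denotes a constant that depends only on $\Omega$, $\mu$, $s$, and the shape regularity of $\Th$ and $\cK$. It does not depend on mesh sizes, polynomial degrees, or the source. We write $x\lesssim y$ for $x\leq Cy$. The small parameter of our analysis is
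\begin{align}
\label{eq:eps}
\eps:=(Lk^2)^{-s},\qquad L:=\min\{h_K/h_T\;|\;T\in\Th,\ K\in\cK,\ T\subset K\}\geq1.
\end{align}

\begin{rem}
\label{rem:curved}
Curved domains are included. Let $\Omega'=\Phi(\Omega)$, where $\Phi$ is bi-Lipschitz, orientation preserving, and of class $C^{1,1}$ on each subdomain, with Jacobian $J$. The method with mapped N\'ed\'elec elements and permeability $\mu'$ on $\Omega'$ pulls back to \eqref{eq:FEM} with $\mu=\det(J)J^{-1}(\mu'\circ\Phi)J^{-t}$. The pull-back preserves energy norms and equilibration, and $\mu$ satisfies A1 if $\mu'$ is Lipschitz continuous on each mapped subdomain.
\end{rem}

\subsection{Construction of the error estimator}
\label{sec:constr}
For $n\geq1$, the fields in
\begin{align*}
W_n:=\vHs+\nabla P_n(\Th)
\end{align*}
are equilibrated. Let $\vH_n^*\in W_n$ minimise $\|\vH_n^*-\vH_h\|_\mu$. This is the \emph{global} equilibration of degree $n$, which we use only for comparison. By \eqref{eq:PS}, it is also the best approximation of $\vH$ in $W_n$. We set
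\begin{align*}
\vG_n:=\vH_n^*-\vH_h,\qquad d_n:=\|\vH_n^*-\vH\|_\mu,\qquad\eta_n^*:=\|\vG_n\|_\mu=(e_h^2+d_n^2)^{1/2}.
\end{align*}
From \eqref{eq:FEM} and from minimality, we obtain the two orthogonality relations
\begin{align}
\label{eq:orth}
(\vG_n,\vtau)=0\quad\forall\vtau\in Z_k,\qquad\qquad(\mu\vG_n,\nabla v)=0\quad\forall v\in V_n.
\end{align}

The \emph{local} equilibration depends on a degree $m\geq k$ and consists of five steps. On an internal face $f$ with adjacent elements $T^\pm$, we write $\ju{\phi}_f:=\phi|_{T^+}-\phi|_{T^-}$.

\emph{Step 1.} On each $T\in\Th$, find $\vhH|_T\in\vHs+\nabla P_m(T)$ such that
\begin{align}
\label{eq:step1}
(\vhH-\vH_h,\nabla v)_T&=0&&\forall v\in P_m(T).
\end{align}
If $\vj\in\RT_k(\Th)$, the trial set is simply $\{\vG\in\Nd_m(T)\;|\;\nabla\times\vG=\vj\}$.

\emph{Step 2.} On each internal face $f$, find $\lambda_f\in P_m(f)$ with mean zero whose surface gradient is the tangential part of $\ju{\vhH}_f$. The source field does not contribute to this jump.

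\emph{Step 3.} Find $\phi\in P_m^{-1}(\Th)$ with $\ju{\phi}_f=\lambda_f$ on all internal faces, such that the values of $\phi$ at each Lagrange node sum to zero. This is one small system per node.

\emph{Step 4.} For each vertex $a$ of $\cK$, set
\begin{align*}
\vF_a:=\psi_a(\vhH-\vH_h)-\nabla_h(\psi_a\phi),\qquad V^a:=\{v\in P_{m+1}(\Th)\;|\;v=0\text{ where }\psi_a=0\},
\end{align*}
and find $\alpha_a\in V^a$ that minimises $\|\vF_a+\nabla\alpha_a\|_{\mu,\omega_a}$.

\emph{Step 5.} Set $\vtH:=\vhH-\nabla_h\phi+\sum_a\nabla\alpha_a$ and
\begin{align*}
\eta_h:=\|\vtH-\vH_h\|_\mu,\qquad\eta_T:=\|\vtH-\vH_h\|_{\mu,T}.
\end{align*}

Up to notation, Steps~1--3 are those of \cite{ggp20}. Step~4 is the correction of \cite{ggps21}, except for the term $\psi_a(\vhH-\vH_h)$. We denote by $Q_a$ the projection onto $\nabla V^a$ that is orthogonal for $\|\cdot\|_\mu$. The next lemma shows that the construction is well defined under A1--A3 and links it to the global one.

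\begin{lem}
\label{lem:wp}
There is a $\zeta\in P_m^{-1}(\Th)$ with $\nabla_h\zeta=\vhH-\vH_m^*$ whose jumps have mean zero on all internal faces. Steps~1--4 have unique solutions, $\vtH\in W_{m+1}$, and for any constants $c_a$,
\begin{align}
\label{eq:repr}
\vtH-\vH_h=\sum_a(I-Q_a)\vF_a=\sum_a(I-Q_a)\big(\psi_a\vG_m-(\zeta-c_a)\nabla\psi_a\big).
\end{align}
\end{lem}

\begin{proof}
Steps~1 and~4 are orthogonal projections. By construction, $\vhH-\vH_m^*=\nabla_h\zeta_0$ for some $\zeta_0\in P_m^{-1}(\Th)$. Let $\vtau\in Z_1$, and let $t_f$ be its flux through $f$ out of $T^+$. Since $\vtau$ is piecewise constant, \eqref{eq:step1} and \eqref{eq:orth} give
\begin{align*}
\sum_ft_f\,|f|^{-1}(\ju{\zeta_0}_f,1)_f=(\nabla_h\zeta_0,\vtau)=(\vhH-\vH_h,\vtau)-(\vG_m,\vtau)=0.
\end{align*}
The vectors $(t_f)$ are exactly those with zero net flux out of every element. Their orthogonal complement consists of the jumps of piecewise constant functions. Subtracting such a function from $\zeta_0$ therefore gives $\zeta$.

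Now $\lambda_f=\ju{\zeta}_f$ is the unique solution of Step~2. Subtracting from $\zeta$ the function in $P_m(\Th)$ given by its nodal averages yields the unique solution of Step~3. Hence $\zeta-\phi\in P_m(\Th)$ and $\vhH-\nabla_h\phi=\vH_m^*+\nabla(\zeta-\phi)\in W_m$, so $\vtH\in W_{m+1}$. The first identity in \eqref{eq:repr} follows from $\sum_a\psi_a=1$ and $\nabla\alpha_a=-Q_a\vF_a$. Since $\psi_a(\zeta-c_a-\phi)\in V^a$, we may replace $\phi$ by $\zeta-c_a$ in $(I-Q_a)\vF_a$. This gives the second identity.
\end{proof}

\subsection{Auxiliary results}
\label{sec:aux}
The results of this subsection hold for both choices of $V$. We first state four known facts. In them, $n\geq1$ and $n^-:=\max(n-2,0)$.

\emph{F1.} For $T\in\Th$ and $w\in H^1(T)$,
\begin{gather*}
\|(I-\Pi_{n-1})w\|_T\lesssim n^{-1}h_T\|\nabla w\|_T,\\
\min_{w_n\in P_n(T)}\|\nabla(w-w_n)\|_T\lesssim\|(I-\Pi_{n-1})\nabla w\|_T.
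\end{gather*}
The first bound is classical; see also \eqref{eq:legendre}. For the second, take $w_n=R\,\Pi_{n-1}\nabla w$ with the regularised Poincar\'e operator $R$ of \cite{costabel10}. It is bounded from $L^2(T)^3$ to $H^1(T)$, maps $P_{n-1}(T)^3$ to $P_n(T)$, and satisfies $\nabla R\nabla w=\nabla w$.

\emph{F2} (\cite{ern20}, \cite[Section~3]{cfv22}). Let $\omega$ be a vertex patch of $\Th$, and let $\Gamma$ be either $\partial\omega$ or the union of the faces opposite to the vertex. If $\vg$ is piecewise of degree $n-1$ and $w\in H^1(\omega)$ vanishes on $\Gamma$, then there is a continuous piecewise polynomial $w_n$ of degree $n$ that vanishes on $\Gamma$ and satisfies $\|\vg-\nabla w_n\|_\omega\lesssim\|\vg-\nabla w\|_\omega$. If $\vtau\in H(\dvg;\omega)$ has zero normal trace on $\Gamma$ and $\nabla\cdot\vtau$ is piecewise of degree $n-1$, then there is an $\RT_n$ field $\vtau_n$ on $\omega$ with zero normal trace on $\Gamma$, the same divergence, and $\|\vtau_n\|_\omega\lesssim\|\vtau\|_\omega$.

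\emph{F3.} For $v\in V$,
\begin{align*}
\min_{v_n\in V_n}\|\nabla(v-v_n)\|\lesssim\|(I-\Pi_{n^-})\nabla v\|.
\end{align*}
Let $\vtau\in H(\dvg;\Omega)$ have divergence in $P^{-1}_{n^-}(\Th)$, and zero normal trace if $V=H^1(\Omega)$. Then there is a $\vtau_n\in\RT_n(\Th)$ with
\begin{align*}
\vtau-\vtau_n\in Z,\qquad\|\vtau-\vtau_n\|\lesssim\|(I-\Pi_{n^-})\vtau\|.
\end{align*}
The second statement is \cite[Theorem~3.3]{egsv22} for $n=1$ and the degree-robust variant in the same paper for $n\geq2$. The first is proven in \cite{veeser16} for $n=1$. For $n\geq2$, F1 gives a $w\in P_{n-1}^{-1}(\Th)$ with the same element means as $v$ and $\|\nabla_h(v-w)\|\lesssim\|(I-\Pi_{n-2})\nabla v\|$. For each hat function $\psi$ of $\Th$, with patch $\omega$, F2 gives a $v_\psi\in V_n$ supported in $\overline\omega$ with $\|\nabla_h(\psi w-v_\psi)\|\lesssim\|\nabla_h(\psi w-\psi v)\|\lesssim\|\nabla_h(w-v)\|_\omega$. Take $v_n=\sum_\psi v_\psi$.

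\emph{F4.} Let $\psi$ be a hat function of $\Th$ or $\cK$ with patch $\omega$ of diameter $h_\omega$. Let $q\in L^2(\omega)$, with mean zero if $\psi\in V$. Then there is a $\vtau\in H^1(\Omega)^3$ that vanishes outside $\omega$, and also on $\partial\Omega$ if $\psi\in V$, such that
\begin{align*}
\nabla\cdot\vtau=q\ \text{ in }\omega,\qquad\|\vtau\|+h_\omega\|\nabla\vtau\|\lesssim h_\omega\|q\|_\omega.
\end{align*}
Indeed, face bubbles produce the element means of $q$, and the Bogovski\u{\i} operator \cite{costabel10} on each element produces the rest. In all cases $(\vtau,\nabla w)=-(q,w)_\omega$ for $w\in V$.

\medskip
For $\cT\in\{\Th,\cK\}$ and $t\in\{s,1\}$, define the scaled broken norm
\begin{align*}
\|\vf\|_{t,\cT}^2:=\sum_{T\in\cT}\Big(\|\vf\|_T^2+h_T^{2t}|\vf|_{H^t(T)}^2\Big),
\end{align*}
where $|\cdot|_{H^s}$ is the Slobodeckij seminorm. With $v$ and $\vB$ as in \eqref{eq:helm}, define the seminorm
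\begin{align*}
E_N(\vf):=\min_{v_N\in V_N}\|\nabla(v-v_N)\|+\min_{\vB_N\in Z_N}\|\vB-\vB_N\|\lesssim\|\vf\|.
\end{align*}
The following result is proven in Appendix~\ref{app:approx}.

\begin{prp}
\label{prp:approx}
Assume A1 and A2.
\begin{itemize}
\item[(a)] If $\vf$ is piecewise $H^1$ on $\cK$, then $E_k(\vf)\lesssim\eps\|\vf\|_{1,\cK}$.
\item[(b)] If $\vg\in P_n^{-1}(\Th)^3$ and $1\leq n\leq N$, then $E_N(\vg)+E_N(\mu\vg)\lesssim(n/N)^{2s}\|\vg\|$.
\end{itemize}
\end{prp}

Part (b) is a saturation estimate, of the kind studied in two dimensions in \cite{canuto17,ding26}. Part (a) implies that fields with both orthogonality relations are small in a weak norm.

\begin{cor}
\label{cor:weak}
Let $\vG\in L^2(\Omega)^3$ satisfy $(\vG,\vtau)=0$ for all $\vtau\in Z_k$ and $(\mu\vG,\nabla v)=0$ for all $v\in V_k$. Then
\begin{align*}
|(\vG,\vf)|\lesssim\eps\|\vG\|\,\|\vf\|_{1,\cK}\qquad\text{and}\qquad|(\vG,\vf)|\lesssim k^{-2s}\|\vG\|\,\|\vf\|_{1,\Th}
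\end{align*}
whenever the respective norm of $\vf$ is finite.
\end{cor}

\begin{proof}
For $v_k\in V_k$ and $\vB_k\in Z_k$, we have $(\vG,\vf)=(\mu\vG,\nabla(v-v_k))+(\vG,\vB-\vB_k)$. Hence $|(\vG,\vf)|\lesssim\|\vG\|E_k(\vf)$. The second bound is the first one for $\cK=\Th$.
\end{proof}

\subsection{Reliability and efficiency}
The usual properties of equilibrated estimators carry over to our setting. The proof follows \cite{ggps21}.

\begin{thm}[reliability and local efficiency]
Assume A1--A3 and let $m\geq k$. Then $e_h\leq\eta_h$. If $\cK=\Th$, then, for all $T\in\Th$,
\begin{align*}
\eta_T\lesssim\sum_{T':\overline{T'}\cap\overline T\neq\emptyset}\Big(e_{T'}+\|(I-\Pi_{m-1})(\vH_h-\vHs)\|_{T'}\Big).
\end{align*}
\end{thm}

\begin{proof}
The first claim follows from Lemma~\ref{lem:wp} and \eqref{eq:PS}. Since $\vH-\vHs$ is a gradient, Step~1 and F1 give
\begin{align*}
\|\vhH-\vH_h\|_T\lesssim e_T+\|(I-\Pi_{m-1})(\vH-\vHs)\|_T\lesssim e_T+\|(I-\Pi_{m-1})(\vH_h-\vHs)\|_T.
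\end{align*}
Write $\vH_m^*-\vH=\nabla z$ and set $\xi:=\zeta+z$. Then $\nabla_h\xi=\vhH-\vH$, the jumps of $\xi$ have mean zero, and $\phi-\xi\in H^1(\Omega)$. Let $c$ be the mean of $\xi$ on $\omega_a$. By F2 with $w=\psi_a(\phi-\xi+c)$ and the broken Poincar\'e inequality \cite{brenner03},
\begin{align*}
\|(I-Q_a)\vF_a\|_\mu\lesssim\|\vhH-\vH_h\|_{\omega_a}+\|\nabla_h(\psi_a(\xi-c))\|\lesssim\|\vhH-\vH_h\|_{\omega_a}+\|\vhH-\vH\|_{\omega_a}.
\end{align*}
It remains to use the triangle inequality and to sum over the vertices of $T$ in \eqref{eq:repr}.
\end{proof}

\subsection{Asymptotic exactness}
Our first main result compares local and global equilibration. It contains no oscillation term, and every generic constant in it is multiplied by $\eps$.

\begin{thm}[local versus global equilibration]
\label{thm:locglob}
Assume A1--A3 and let $m\geq k\geq1$. Then
\begin{align}
\label{eq:close}
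\|\vtH-\vH_{m+2}^*\|_\mu\leq2\|\vH_m^*-\vH_{m+2}^*\|_\mu+C\eps\,\eta_m^*.
\end{align}
Consequently,
\begin{align}
\label{eq:sandwich}
d_{m+1}\leq(\eta_h^2-e_h^2)^{1/2}=\|\vtH-\vH\|_\mu\leq2d_m+C\eps\,(e_h+d_m).
\end{align}
\end{thm}

Thus, along any sequence with $Lk^2\to\infty$, the local estimator is asymptotically exact if the global estimator $\eta_m^*$ is, and only if $\eta_{m+1}^*$ is.

\begin{proof}
\emph{1.} Let $c_a$ be the mean of $\zeta$ on $\omega_a$, and set $\vD:=\vH_m^*-\vH_{m+2}^*$. Inserting $\vG_m=\vG_{m+2}+\vD$ in \eqref{eq:repr} gives
\begin{align}
\label{eq:split}
\vtH-\vH_{m+2}^*=\sum_a(I-Q_a)(\psi_a\vD)-\sum_aQ_a(\psi_a\vG_{m+2})-\sum_a(I-Q_a)\big((\zeta-c_a)\nabla\psi_a\big).
\end{align}
Each summand vanishes outside $\omega_a$, and almost every point lies in exactly four patches. The squared norm of each sum is therefore at most four times the sum of the squared norms. Since $\sum_a\psi_a^2\leq1$, the first sum has norm at most $2\|\vD\|_\mu$.

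\emph{2.} Write $Q_a(\psi_a\vG_{m+2})=\nabla v_a$ with $v_a\in V^a$. Since $\psi_av_a\in V_{m+2}$, relation \eqref{eq:orth} gives
\begin{align*}
\sum_a\|\nabla v_a\|_\mu^2=\sum_a(\mu\vG_{m+2},\psi_a\nabla v_a)=-(\vG_{m+2},\vf),\qquad\vf:=\mu\sum_av_a\nabla\psi_a.
\end{align*}
On each $K\in\cK$ with vertex $a$, the vector $\nabla\psi_a$ is constant with $|\nabla\psi_a|\lesssim h_K^{-1}$, and $v_a$ vanishes on the face opposite to $a$. Friedrichs' inequality and A1 give $\|\vf\|_{1,\cK}^2\lesssim\sum_a\|\nabla v_a\|^2$. By Corollary~\ref{cor:weak}, the second sum in \eqref{eq:split} is therefore bounded by $C\eps\,\eta_{m+2}^*\leq C\eps\,\eta_m^*$.

\emph{3.} The third sum is bounded by $CS$, where
\begin{align*}
S^2:=\sum_ah_a^{-2}\|\zeta-c_a\|_{\omega_a}^2=(\zeta,q),\qquad q:=\sum_ah_a^{-2}(\zeta-c_a)1_{\omega_a}.
\end{align*}
We write $q$ as the divergence of a suitable test field. Applying F4 to each term of $q$, we find $\vtau\in H_0^1(\Omega)^3$ with $\nabla\cdot\vtau=q$ and $\|\vtau\|_{1,\cK}\lesssim S$. In particular, $\sum_{T\in\Th}h_T^2\|\nabla\vtau\|_T^2\lesssim L^{-2}S^2$.

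Let $\vtau_1\in\RT_1(\Th)$ be the canonical interpolant of $\vtau$, so that $\nabla\cdot\vtau_1=\Pi_0q$. On each $T\in\Th$, solve $\Delta z_T=q-\Pi_0q$ with homogeneous Neumann conditions and set $\vsig|_T:=\vtau_1+\nabla z_T$. Since $T$ is convex, $z_T\in H^2(T)$ and $\|\nabla z_T\|_T+h_T|z_T|_{H^2(T)}\lesssim h_T\|q\|_T\lesssim h_T\|\nabla\vtau\|_T$; see \cite[Chapter~3]{grisvard85}. Together with the standard interpolation estimate for $\vtau_1$, this gives
\begin{align}
\label{eq:sigtau}
\|\vsig-\vtau\|_{1,\Th}^2+\sum_{T\in\Th}h_T^2\|\nabla\vsig\|_T^2\lesssim L^{-2}S^2.
\end{align}
The field $\vsig$ lies in $H(\dvg;\Omega)$ and has divergence $q$. Its normal trace is constant on each face and zero on $\partial\Omega$. Since the jumps of $\zeta$ have mean zero, integration by parts gives $S^2=-(\nabla_h\zeta,\vsig)$.

\emph{4.} Let $\vsig_m$ be the elementwise $L^2$ projection of $\vsig$ onto $\nabla P_m(T)$. Every field in $\RT_1(T)$ is a gradient, and hence so is $\vsig|_T$. By F1 and \eqref{eq:sigtau}, $\|\vsig-\vsig_m\|\lesssim(Lm)^{-1}S$. Using $\zeta|_T\in P_m(T)$, the identity $\nabla_h\zeta=(\vhH-\vH_h)-\vG_m$, and \eqref{eq:step1}, we obtain
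\begin{align*}
S^2=-(\nabla_h\zeta,\vsig_m)=(\vG_m,\vsig_m)&=(\vG_m,\vsig_m-\vsig)+(\vG_m,\vsig-\vtau)+(\vG_m,\vtau)\\
&\lesssim\big((Lm)^{-1}+k^{-2s}L^{-1}+\eps\big)\,\eta_m^*\,S,
\end{align*}
where the last two terms are estimated by Corollary~\ref{cor:weak}. Since $m\geq k$ and $2s<1$, it follows that $S\lesssim\eps\,\eta_m^*$. This proves \eqref{eq:close}.

\emph{5.} The first two relations in \eqref{eq:sandwich} follow from $\vtH\in W_{m+1}$ and \eqref{eq:PS}. Since $\vH^*_{m+2}$ is the projection of $\vH$ onto $W_{m+2}$, we have
\begin{align*}
\|\vtH-\vH\|_\mu^2=d_{m+2}^2+\|\vtH-\vH_{m+2}^*\|_\mu^2,\qquad\|\vD\|_\mu^2=d_m^2-d_{m+2}^2.
\end{align*}
Hence $\|\vtH-\vH\|_\mu\leq(d_{m+2}^2+4\|\vD\|_\mu^2)^{1/2}+C\eps\,\eta_m^*\leq2d_m+C\eps\,(e_h+d_m)$.
\end{proof}

A few additional degrees remove the factor 2 as well.

\begin{cor}
Let $\eta_h(n)$ be the local estimator with auxiliary degree $n$. For all $m\geq k$ and $r\geq1$,
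\begin{align*}
\min_{0\leq i<r}\eta_h(m+2i)^2\leq\big(1+5(4/5)^r+C\eps^2\big)(\eta_m^*)^2.
\end{align*}
\end{cor}

\begin{proof}
Set $x_i:=(\eta_m^*)^2-(\eta_{m+2i}^*)^2$. Part~5 of the last proof, \eqref{eq:close}, and the inequality $(2x+y)^2\leq5x^2+5y^2$ give
\begin{align*}
\eta_h(m+2i)^2-(\eta_m^*)^2\leq-x_{i+1}+5(x_{i+1}-x_i)+C\eps^2(\eta_m^*)^2.
\end{align*}
The sum $\sum_{i<r}(4/5)^i(4x_{i+1}-5x_i)$ telescopes to $5(4/5)^rx_r\leq5(4/5)^r(\eta_m^*)^2$. Its weights add up to at least one, so one of the numbers $4x_{i+1}-5x_i$ obeys the same bound.
\end{proof}

Our second main result makes no reference to the approximability of $\vH$. The data enter through the computable quantity
\begin{align*}
\osc_n:=\|(I-\Pi_n)(\vH_h-\vHs)\|.
\end{align*}

\begin{thm}[asymptotic exactness]
\label{thm:exact}
Assume A1--A3 and let $k\leq n\leq m-2$. Then
\begin{align}
\label{eq:exact}
\sum_{T\in\Th}(\eta_T-e_T)^2\leq\eta_h^2-e_h^2\lesssim\Big((Lk^2)^{-2s}+(n/m)^{4s}\Big)e_h^2+\osc_n^2.
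\end{align}
In particular, if $\mu$ is piecewise constant and $\vj\in\RT_k(\Th)$, then
\begin{align}
\label{eq:index}
e_h\leq\eta_h\leq\Big(1+C(Lk^2)^{-2s}+C(k/m)^{4s}\Big)e_h.
\end{align}
\end{thm}

\begin{proof}
The first inequality follows from $|\eta_T-e_T|\leq\|\vtH-\vH\|_{\mu,T}$ and \eqref{eq:PS}. By \eqref{eq:sandwich}, the second follows once we show
\begin{align}
\label{eq:dm}
d_m\lesssim(n/m)^{2s}e_h+\osc_n.
\end{align}
Since $\vH-\vHs$ is a gradient, F3 gives $d_{n+2}\lesssim\|(I-\Pi_n)(\vH-\vHs)\|\lesssim e_h+\osc_n$. We can therefore write
\begin{align*}
\vG_{n+2}=\vg-(I-\Pi_n)(\vH_h-\vHs),\qquad\vg\in P_{n+1}^{-1}(\Th)^3,\quad\|\vg\|\lesssim e_h+\osc_n.
\end{align*}
The Helmholtz decomposition of $\mu\vG_{n+2}$ is $\mu(\vH_{n+2}^*-\vH)+\mu(\vH-\vH_h)$, and $W_m=\vH_{n+2}^*+\nabla V_m$. Hence
\begin{align*}
d_m\lesssim E_m(\mu\vG_{n+2})\lesssim E_m(\mu\vg)+\osc_n,
\end{align*}
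and Proposition~\ref{prp:approx}(b) gives \eqref{eq:dm}. Under the assumptions of \eqref{eq:index}, we have $\osc_k=0$, and we take $n=k$.
\end{proof}

By \eqref{eq:PS}, the theorem also says that $\vtH$ is a superconvergent approximation of $\vH$, even when $\vH$ is singular.

\begin{rem}
For variable $\mu$, the field $\mu\vH_h$ is still piecewise of degree $k-1$. Hence $\osc_n$ is at most $\|(I-\Pi_n)\vHs\|$ plus $\|\mu\vH_h\|$ times the $L^\infty$ distance from $\mu^{-1}$ to the piecewise polynomials of degree $n-k+1$. If $\mu$ and $\vHs$ are analytic on the closed subdomains, it decays exponentially in $n-k$, whatever the regularity of $\vH$.
\end{rem}

\begin{rem}
For smooth solutions, one additional degree suffices. Fix $k$, let $h:=\max_Th_T$, and suppose that $\vH-\vHs$ is in $H^{k+1}$ on each subdomain and that $e_h\geq ch^k$ with $c>0$. Then $d_{k+1}=O(h^{k+1})$, and \eqref{eq:sandwich} with $m=k+1$ gives $\eta_h/e_h\leq1+C(Lk^2)^{-2s}+O(h^2)$. The estimator is therefore asymptotically exact on arbitrary shape-regular meshes if $L\to\infty$ as $h\to0$, however slowly.
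\end{rem}

\section{The equilibrated flux estimator for diffusion problems}
\label{sec:flux}
We now treat the estimator of \cite{destuynder99,braess08}, in the form given in \cite{ern15}. Let $V=H_0^1(\Omega)$ and $\cK=\Th$, so that $\eps=k^{-2s}$, and assume A1 and A2. Fix $m\geq k$ and $g\in P_{m-1}^{-1}(\Th)$. Let $p\in V$ solve $-\nabla\cdot\mu\nabla p=g$, let $p_h\in V_k$ be its Galerkin approximation, and set $\vsig:=-\mu\nabla p$ and $\vsig_h:=-\mu\nabla p_h$.

Let $X_a$ consist of the fields in $\RT_{m+1}(\Th)$ that vanish outside $\omega_a$ and have zero normal trace on the faces opposite to $a$. The equilibrated flux is $\tilde\vsig:=\sum_a\vsig_a$, where
\begin{align*}
\vsig_a:=\operatorname{argmin}\big\{\|\vtau-\psi_a\vsig_h\|_{\mu^{-1}}\;\big|\;\vtau\in X_a,\ \nabla\cdot\vtau=\psi_ag+\Pi_m\vsig_h\cdot\nabla\psi_a\big\}.
\end{align*}
The customary choice is $m=k$. Let $\vsig_n^*$ be the field in $\RT_n(\Th)$ with divergence $g$ that is closest to $\vsig_h$ in $\|\cdot\|_{\mu^{-1}}$. We define $e_h$, $e_T$, $\eta_h$, $\eta_T$, $\vG_n$, $d_n$, and $\eta_n^*$ as before, with $\vH$, $\vH_h$, $\vtH$, $\vH_n^*$, and $\|\cdot\|_\mu$ replaced by $\vsig$, $\vsig_h$, $\tilde\vsig$, $\vsig_n^*$, and $\|\cdot\|_{\mu^{-1}}$.

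\begin{thm}
With these replacements, \eqref{eq:close} and \eqref{eq:sandwich} hold. If $g\in P_n^{-1}(\Th)$ and $k\leq n\leq m-2$, then \eqref{eq:exact} holds with $L=1$ and $\osc_n:=\|(I-\Pi_n)\vsig_h\|$. In particular, for the Poisson problem with $g\in P_k^{-1}(\Th)$, every $m\geq k+2$, and every $s\in(0,1/2)$,
\begin{align*}
\|\nabla(p-p_h)\|\leq\|\nabla p_h+\tilde\vsig\|\leq\Big(1+Ck^{-4s}+C(k/m)^{4s}\Big)\|\nabla(p-p_h)\|.
\end{align*}
\end{thm}

\begin{proof}
\emph{1.} Identity \eqref{eq:PS} holds for every field with divergence $g$. Moreover, $(\mu^{-1}\vG_n,\vtau)=0$ for $\vtau\in Z_n$ and $(\vG_n,\nabla v)=0$ for $v\in V_k$. Corollary~\ref{cor:weak} thus applies to $\mu^{-1}\vG_n$ for $n\geq m$.

The field $\psi_a\vsig_m^*$ lies in $X_a$ and has divergence $\psi_ag+\vsig_m^*\cdot\nabla\psi_a$. Set $r_a:=-\Pi_m\vG_m\cdot\nabla\psi_a$, which has mean zero for interior $a$, and let $\vrho_a\in X_a$ be the field of least $L^2$ norm with divergence $r_a$. Then $\psi_a\vsig_m^*+\vrho_a$ is admissible in the definition of $\vsig_a$. Let $Q_a$ now be the $\|\cdot\|_{\mu^{-1}}$-orthogonal projection onto $X_a\cap Z$. Then $\vsig_a-\psi_a\vsig_h=(I-Q_a)(\psi_a\vG_m+\vrho_a)$. With $\vD:=\vsig_m^*-\vsig_{m+2}^*$, we obtain
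\begin{align*}
\tilde\vsig-\vsig_{m+2}^*=\sum_a(I-Q_a)(\psi_a\vD)-\sum_aQ_a(\psi_a\vG_{m+2})+\sum_a(I-Q_a)\vrho_a.
\end{align*}
As before, the first sum has norm at most $2\|\vD\|_{\mu^{-1}}$.

\emph{2.} Let $\vtau_a:=Q_a(\psi_a\vG_{m+2})$. These fields are divergence-free and piecewise of degree $m$, so $\psi_a\vtau_a\in\RT_{m+2}(\Th)$. The function $\nabla\cdot(\psi_a\vtau_a)=\vtau_a\cdot\nabla\psi_a$ lies in $P_m^{-1}(\Th)$ and has mean zero for interior $a$. By F4, there is a $\vtht\in H^1(\Omega)^3$ with the same divergence as $\sum_a\psi_a\vtau_a$ and $\|\vtht\|_{1,\Th}^2\lesssim\sum_a\|\vtau_a\|^2$. By F3 and F1, there is a $\vtht'\in\RT_{m+2}(\Th)$ with that divergence and $\|\vtht-\vtht'\|\lesssim m^{-1}\|\vtht\|_{1,\Th}$. Since $\sum_a\psi_a\vtau_a-\vtht'\in Z_{m+2}$,
\begin{align*}
\sum_a\|\vtau_a\|_{\mu^{-1}}^2=\Big(\mu^{-1}\vG_{m+2},\sum_a\psi_a\vtau_a\Big)=(\mu^{-1}\vG_{m+2},\vtht')\lesssim(m^{-1}+\eps)\,\eta_m^*\,\|\vtht\|_{1,\Th}.
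\end{align*}
The second sum is therefore bounded by $C\eps\,\eta_m^*$.

\emph{3.} Let $H_*^1(\omega_a)$ consist of the $H^1(\omega_a)$ functions that have mean zero if $a$ is interior, and that vanish on the boundary faces containing $a$ otherwise. Let $v_a\in H_*^1(\omega_a)$ solve $(\nabla v_a,\nabla w)_{\omega_a}=(r_a,w)_{\omega_a}$ for all $w\in H_*^1(\omega_a)$. Applying F2 to $-\nabla v_a$ gives $\|\vrho_a\|\lesssim\|\nabla v_a\|_{\omega_a}$. By the Poincar\'e--Friedrichs inequality, $\vf:=\sum_av_a\nabla\psi_a$ satisfies $\|\vf\|_{1,\Th}^2\lesssim\sum_a\|\nabla v_a\|_{\omega_a}^2$. Furthermore,
\begin{align*}
\sum_a\|\nabla v_a\|_{\omega_a}^2=-(\vG_m,\Pi_m\vf)&=(\vG_m,\vf-\Pi_m\vf)-(\mu^{-1}\vG_m,\mu\vf)\\
&\lesssim(m^{-1}+\eps)\,\eta_m^*\,\|\vf\|_{1,\Th}.
\end{align*}
The third sum is thus also bounded by $C\eps\,\eta_m^*$. This proves \eqref{eq:close}, and \eqref{eq:sandwich} follows as in part~5 of the proof of Theorem~\ref{thm:locglob}.

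\emph{4.} It remains to prove \eqref{eq:dm}. By F3, $d_{n+2}\lesssim\|(I-\Pi_n)\vsig\|\lesssim e_h+\osc_n$. Hence $\vG_{n+2}=\vg-(I-\Pi_n)\vsig_h$ with $\vg\in P_{n+2}^{-1}(\Th)^3$ and $\|\vg\|\lesssim e_h+\osc_n$. The Helmholtz decomposition of $\vG_{n+2}$ is $\mu\nabla(p_h-p)+(\vsig_{n+2}^*-\vsig)$. Therefore $d_m\lesssim E_m(\vG_{n+2})\lesssim E_m(\vg)+\osc_n$, and Proposition~\ref{prp:approx}(b) completes the proof.
\end{proof}

\section{Limits of local equilibration}
\label{sec:sharp}
We return to magnetostatics and show that neither of the two small terms in \eqref{eq:index} can be dropped.

\subsection{The term due to locality}
Let $\mu=1$, and let $\Omega$ have an edge with interior angle $\pi/\beta$, where $1/2<\beta<1$. Let $U$ be the intersection of $\Omega$ with a ball centred on this edge. We take the ball so small that, within twice its radius, $\Omega$ coincides with the wedge $\{0<\vartheta<\pi/\beta\}$ in cylindrical coordinates $(r,\vartheta,z)$. Let $K_0\in\cK$ be contained in $\overline U$ and have an edge on the axis $r=0$.

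Consider any rule that assigns an equilibrated field $\vtH$ to the data. We call the rule \emph{local} if $\vtH$ vanishes outside $U$ whenever $\vH_h=0$ and $\vHs$ is supported in $K_0$. The field $\vtH$ need not be polynomial, and the rule need not be linear. Steps~1--5 are local for every $m$ if the patches of the four vertices of $K_0$ lie in $U$, because for such data $\vF_a\in\nabla V^a$ at all other vertices.

\begin{thm}
\label{thm:lower}
For a local rule, let $\Theta$ be the supremum of $\|\vtH-\vH_h\|/e_h$ over all smooth source fields with $e_h>0$. There is a $c>0$, depending only on $\Omega$ and $U$, such that
\begin{align}
\label{eq:lower}
\Theta^2\geq1+c\,\big\|(I-\Pi_{k-1})\nabla(r^\beta\cos\beta\vartheta)\big\|_{K_0}^2>1.
\end{align}
If $\Th=\cK$ is fixed and $k\to\infty$, then $\Theta-1$ is not $O(k^{-4t})$ for any $t>\beta$. If $\cK$ and $k$ are fixed and $\Th$ is refined quasi-uniformly, then $\Theta-1\geq c'L^{-2\beta}$ for some $c'>0$.
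\end{thm}

Since $\beta$ can be arbitrarily close to $1/2$, no local rule achieves a bound $1+C(Lk^2)^{-2t}$ with $t>1/2$ on all Lipschitz polyhedra. By \eqref{eq:sandwich}, Steps~1--5 achieve it for every $t<1/2$ in the limit $m\to\infty$.

\begin{proof}
Let $\chi$ be smooth, equal to one on $U$, and supported in the doubled ball. Set
\begin{align*}
v:=\chi r^\beta\cos\beta\vartheta\in H^1(\Omega),\qquad\vB:=\nabla\times\big(\chi r^\beta\sin(\beta\vartheta)\,\vct{e}_z\big)\in Z.
\end{align*}
By the Cauchy--Riemann equations, $\vB=\nabla v$ in $U$. Let $\vHs$ be smooth, supported in $K_0$, and orthogonal to $P_{k-1}^{-1}(\Th)^3$. Then the right-hand side of \eqref{eq:FEM} vanishes, so $\vH_h=0$ and $e_h=\|\vH\|\leq\|\vHs\|$. Since $\vtH$ vanishes outside $U$ and $\vB-\nabla v$ vanishes in $U$,
\begin{align*}
(\vHs,\vB)=(\vH,\vB-\nabla v)=(\vH-\vtH,\vB-\nabla v)\leq\|\vtH-\vH\|\,\|\vB-\nabla v\|.
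\end{align*}
Such source fields are dense in the orthogonal complement of the piecewise polynomials of degree $k-1$ in $L^2(K_0)^3$. Letting $\vHs$ tend to $1_{K_0}(I-\Pi_{k-1})\vB$ and using \eqref{eq:PS}, we obtain \eqref{eq:lower} with $c=\|\vB-\nabla v\|^{-2}$. The last inequality in \eqref{eq:lower} is strict because $\vB$ is not a polynomial on any open subset of $U$.

Let $\Th=\cK$ and suppose that $\Theta-1=O(k^{-4t})$ with $t>\beta$. Then $\|(I-\Pi_k)\vB\|_{K_0}=O(k^{-2t})$. By Markov's inequality and interpolation, the $H^\beta(K_0)$ norm of a polynomial of degree $k$ is at most a constant times $k^{2\beta}$ times its $L^2(K_0)$ norm. The series $\sum_i(\Pi_{2^{i+1}}-\Pi_{2^i})\vB$ therefore converges in $H^\beta(K_0)^3$. This is impossible, since $r^\beta\cos\beta\vartheta\notin H^{1+\beta}(K_0)$.

Finally, fix $k$. In $U$, the field $\vB$ is independent of $z$ and homogeneous of degree $\beta-1$. By scaling and by compactness of the set of element shapes, each $T\subset K_0$ with an edge on the axis contributes at least a fixed multiple of $h_T^{2\beta+1}$ to the squared norm in \eqref{eq:lower}. The number of these elements is of order $L$, and their diameters are of order $L^{-1}$.
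\end{proof}

\subsection{The term due to the auxiliary degree}
For singular solutions, a bounded ratio $m/k$ is not enough, even with global equilibration.

\begin{prp}
Fix $\Th$, a piecewise constant $\mu$, a piecewise polynomial $\vHs$, and an integer $M\geq1$. Let $e(k)$ be the error for degree $k$, and assume $e(k)>0$ for all $k$. If there are fields in $W_{Mk}$ whose efficiency indices tend to one as $k\to\infty$, then $\vH$ is infinitely differentiable on every closed element.
\end{prp}

\begin{proof}
By \eqref{eq:PS}, $d_{Mk}=o(e(k))$. By the best approximation property of \eqref{eq:FEM} and F3, we have $e(n+2)\lesssim\|(I-\Pi_n)\mu\vH\|\lesssim d_n$ once $n$ exceeds the degree of $\vHs$. Hence $e((M+2)k)=o(e(k))$. Since $e(k)$ is nonincreasing, it decays faster than any power of $k$. By Markov's inequality, the discrete fields of degrees $k=2^i$ then converge to $\vH$ in every Sobolev norm on each element.
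\end{proof}

\section{Conclusion}
\label{sec:conclusion}
We have shown that the loss caused by localising an equilibrated error estimator vanishes as the polynomial degree or the patch width grows, uniformly over shape-regular meshes and solutions. For magnetostatic and for diffusion problems, this yields estimators on vertex patches that are guaranteed, locally efficient independently of the degree, and asymptotically exact. The exponent of the localisation term is optimal over the class of Lipschitz polyhedra, up to the endpoint. The constant in front of this term is not explicit and, like $s$, depends on the contrast of $\mu$, so the analysis does not tell at which degree the asymptotic regime begins. Other open questions concern polynomial degrees that vary over the mesh and nonlinear material laws.

\appendix
\section{Approximation of the Helmholtz decomposition}
\label{app:approx}
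In this appendix, $V$ is $H^1(\Omega)$ or $H_0^1(\Omega)$, the fields $\vf$, $\nabla v$, and $\vB$ are related by \eqref{eq:helm}, and $\psi_a$, $\omega_a$, $h_a$ refer to the mesh under consideration. On each element $T$, let $\rho$ be the smallest barycentric coordinate. It is comparable to $\operatorname{dist}(\cdot,\partial T)/h_T$. Since $s<1/2$, the fractional Hardy inequality \cite[Section~1.4.4]{grisvard85} and scaling give
\begin{align}
\label{eq:hardy}
\|\rho^{-s}\vF\|_T+h_T^s|1_T\vF|_{H^s(\mathbb{R}^3)}\lesssim\|\vF\|_T+h_T^s|\vF|_{H^s(T)}.
\end{align}
We first transfer A2 to the scaled norms.

\begin{lem}
\label{lem:reg}
For $\cT\in\{\Th,\cK\}$, we have $\|\nabla v\|_{s,\cT}+\|\vB\|_{s,\cT}\lesssim\|\vf\|_{s,\cT}$.
\end{lem}

\begin{proof}
Let $a$ be a vertex of $\cT$, and let $\cT_a$ be the set of elements in its patch. Let $c_a$ be the mean of $v$ on $\omega_a$ if $\psi_a\in V$, and zero otherwise. Then $v_a:=\psi_a(v-c_a)\in V$ and $\|v-c_a\|_{\omega_a}\lesssim h_a\|\nabla v\|_{\omega_a}$. The function $\vB\cdot\nabla\psi_a$ has mean zero if $\psi_a\in V$. Let $\vtau_a$ be the field that F4 assigns to it. For $w\in V$, the identity $(\vB,\nabla(\psi_aw))=0$ gives
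\begin{align*}
(\psi_a\vB,\nabla w)=-(\vB\cdot\nabla\psi_a,w)=(\vtau_a,\nabla w).
\end{align*}
Hence $\psi_a\vB-\vtau_a\in Z$, and
\begin{align*}
\vf_a:=\psi_a\vf+(v-c_a)\mu\nabla\psi_a-\vtau_a=\mu\nabla v_a+(\psi_a\vB-\vtau_a)
\end{align*}
is a Helmholtz decomposition. The field $\vf_a$ vanishes outside $\omega_a$. By A2, \eqref{eq:hardy}, A1, and F4,
\begin{align*}
h_a^s|\nabla v_a|_{H^s(\Omega)}\lesssim h_a^s\|\vf_a\|_{H^s(\Omega)}\lesssim\|\vf_a\|_{s,\cT_a}\lesssim\|\vf\|_{s,\cT_a}+\|\nabla v\|_{\omega_a}.
\end{align*}
On each element, $\nabla v$ differs from $\sum_a\nabla v_a$ by a constant. Squaring, summing over $a$, and using $\|\nabla v\|\lesssim\|\vf\|$ gives the bound for $\nabla v$. The bound for $\vB=\vf-\mu\nabla v$ follows from A1.
\end{proof}

For an edge $[a,b]$ of $\Th$, set $\partial_{ab}:=(b-a)\cdot\nabla$. For $\vF$ piecewise in $H^1$, define
\begin{align*}
|\vF|_*^2:=\sum_{T\in\Th}\ \sum_{[a,b]\subset\overline T}\int_T\psi_a\psi_b|\partial_{ab}\vF|^2.
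\end{align*}
On a tetrahedron, the orthogonal polynomials of exact degree $n$ are eigenfunctions of $-\sum_{[a,b]}\partial_{ab}(\psi_a\psi_b\partial_{ab}\,\cdot\,)$ with eigenvalue $n(n+3)$ \cite{braess00}. Integration by parts produces no boundary terms, since $\psi_a\psi_b(b-a)$ is tangent to all faces. Bessel's inequality thus gives, for $N,n\geq1$,
\begin{align}
\label{eq:legendre}
\|(I-\Pi_{N-1})\vF\|\leq N^{-1}|\vF|_*,\qquad\qquad|\vg|_*\leq2n\|\vg\|\quad\forall\vg\in P_n^{-1}(\Th)^3.
\end{align}

A general $H^s$ field is approximated by polynomials at the rate $N^{-s}$ only. For corner singularities the rate is known to double \cite{babuska87}. The next lemma obtains this doubling without a singular expansion. It applies Nirenberg's difference quotient method along flows that preserve the mesh.

\begin{lem}
\label{lem:double}
Let $\vf$ be piecewise $H^1$ on $\Th$, let $N\geq1$, and let $\vF\in\{\nabla v,\vB\}$. Then
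\begin{align*}
\|(I-\Pi_{N-1})\vF\|\lesssim N^{-2s}\|\vf\|_{s,\Th}+N^{-1}|\vf|_*.
\end{align*}
\end{lem}

\begin{proof}
Set $\delta:=N^{-2}$, $\gamma(t):=t(t+\delta)^{-1/2}$, and $y:=(\rho+\delta)^{-1/2}(|\vf|+|\nabla v|)$. For $t\in[0,1]$, we have $0\leq\gamma(t)\leq t^{1/2}$ and $0\leq\gamma'(t)\leq(t+\delta)^{-1/2}$. For $t\geq\delta$, we also have $\gamma(t)\geq(t/2)^{1/2}$.

\emph{1.} Fix an edge $[a,b]$, let $\omega_{ab}$ be the union of the elements that contain it, and set
\begin{align*}
\vX_{ab}:=\gamma(\psi_a)\gamma(\psi_b)(b-a).
\end{align*}
This field is continuous, smooth on every closed element, and zero outside $\omega_{ab}$, and $|\nabla\vX_{ab}|\lesssim(\rho+\delta)^{-1/2}$. It is tangent to the faces that contain $[a,b]$ and vanishes on all other faces. Its flow $\Phi_t$ therefore maps every closed element and every face diffeomorphically onto itself, and $w\mapsto w\circ\Phi_t$ is a bijection of $V$.

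Let $J_t$ be the Jacobian of $\Phi_t$. By a change of variables, $v_t:=v\circ\Phi_t$ satisfies $(\mu_t\nabla v_t,\nabla w)=(\vf_t,\nabla w)$ for all $w\in V$, where
\begin{align*}
\mu_t:=\det(J_t)J_t^{-1}(\mu\circ\Phi_t)(J_t^{-1})^{\top},\qquad\vf_t:=\det(J_t)J_t^{-1}(\vf\circ\Phi_t).
\end{align*}
We subtract the equation for $t=0$ and test with $v_t-v$. For small $|t|$, this gives
\begin{align*}
\|\nabla(v_t-v)\|\lesssim\|\vf_t-\vf\|_{\omega_{ab}}+\|(\mu_t-\mu)\nabla v\|_{\omega_{ab}}.
\end{align*}
For fixed $\delta$, we have $J_t=I+t\nabla\vX_{ab}+O(t^2)$ uniformly. Since the flow does not leave the elements, A1 gives $|\mu\circ\Phi_t-\mu|\lesssim|t|$, and $t^{-1}(\vf\circ\Phi_t-\vf)\to(\vX_{ab}\cdot\nabla_h)\vf$ in $L^2$. Finally,
\begin{align*}
(\nabla v)\circ\Phi_t-\nabla v=(J_t^{-1})^{\top}\nabla(v_t-v)+\big((J_t^{-1})^{\top}-I\big)\nabla v.
\end{align*}
Combining these facts and using $(\rho+\delta)^{-1/2}\geq1/2$, we obtain
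\begin{align*}
\limsup_{t\to0}|t|^{-1}\|(\nabla v)\circ\Phi_t-\nabla v\|\lesssim\|(\vX_{ab}\cdot\nabla_h)\vf\|+\|y\|_{\omega_{ab}}.
\end{align*}
In the interior of each element, the difference quotients converge to $(\vX_{ab}\cdot\nabla)\nabla v$ in the sense of distributions. This derivative is therefore in $L^2$ and obeys the same bound. By A1, so does that of $\vB=\vf-\mu\nabla v$. Summing over the edges gives
\begin{align}
\label{eq:conormal}
\sum_{[a,b]}\|(\vX_{ab}\cdot\nabla_h)\vF\|^2\lesssim|\vf|_*^2+\|y\|^2.
\end{align}

\emph{2.} On each $T$, let $\kappa$ be the product of the functions $\min\{1,(\psi_a/\delta-1)_+\}$ over its four vertices. Then $\kappa=0$ where $\rho\leq\delta$ and $\kappa=1$ where $\rho\geq2\delta$. On the support of $\kappa$, we have $(\psi_a\psi_b)^{1/2}\leq2\gamma(\psi_a)\gamma(\psi_b)$. Since the edges of $T$ span $\mathbb{R}^3$, \eqref{eq:conormal} shows that $\kappa\vF\in H^1(T)^3$. The derivative $\partial_{ab}$ acts only on the two factors of $\kappa$ that belong to $a$ and $b$, so
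\begin{align*}
(\psi_a\psi_b)^{1/2}|\partial_{ab}\kappa|\lesssim\delta^{-1/2}1_{\{\rho<2\delta\}}\lesssim(\rho+\delta)^{-1/2}.
\end{align*}
Hence $|\kappa\vF|_*\lesssim|\vf|_*+\|y\|$. Also, $\|(1-\kappa)\vF\|\lesssim\delta^{1/2}\|y\|$. By \eqref{eq:legendre},
\begin{align*}
\|(I-\Pi_{N-1})\vF\|\leq\|(1-\kappa)\vF\|+N^{-1}|\kappa\vF|_*\lesssim\delta^{1/2}\|y\|+N^{-1}|\vf|_*.
\end{align*}
Since $\delta^{1/2}(\rho+\delta)^{-1/2}\leq\delta^s\rho^{-s}$, inequality \eqref{eq:hardy} and Lemma~\ref{lem:reg} give $\delta^{1/2}\|y\|\lesssim N^{-2s}\|\vf\|_{s,\Th}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:approx}]
For $N\geq2$, F3 and Lemma~\ref{lem:double}, applied with $N-1$ in place of $N$, give
\begin{align}
\label{eq:EN}
E_N(\vf)\lesssim N^{-2s}\|\vf\|_{s,\Th}+N^{-1}|\vf|_*\lesssim N^{-2s}\|\vf\|_{1,\Th}.
\end{align}
For $N=1$, this follows from $E_1(\vf)\lesssim\|\vf\|$.

(a) We have $\|(I-\Pi_0)\vF\|_T\lesssim h_T^s|\vF|_{H^s(T)}$ and $\sum_{T\subset K}|\vF|_{H^s(T)}^2\leq|\vF|_{H^s(K)}^2$. Hence F3 with $n=1$ and Lemma~\ref{lem:reg} on $\cK$ give $E_1(\vf)\lesssim L^{-s}\|\vf\|_{1,\cK}$. Let $v_1\in V_1$ and $\vB_1\in Z_1$ be the minimisers in $E_1(\vf)$, and set $\vf':=\vf-\mu\nabla v_1-\vB_1$. Then $\|\vf'\|\lesssim E_1(\vf)$. Since $\nabla v_1$ and $\vB_1$ are piecewise constant, A1 gives
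\begin{align*}
h_T|\vf'|_{H^1(T)}\lesssim L^{-1}\big(h_K|\vf|_{H^1(T)}+\|\nabla v_1\|_T\big)\qquad\text{for }T\subset K\in\cK.
\end{align*}
Therefore $\|\vf'\|_{1,\Th}\lesssim L^{-s}\|\vf\|_{1,\cK}$. Since $E_k(\vf)=E_k(\vf')$, the claim follows from \eqref{eq:EN}.

(b) Let $\vf$ be $\vg$ or $\mu\vg$. Markov's inequality $h_T\|\nabla\vg\|_T\lesssim n^2\|\vg\|_T$, interpolation, and A1 give $\|\vf\|_{s,\Th}\lesssim n^{2s}\|\vg\|$. By \eqref{eq:legendre} and A1, $|\vf|_*\lesssim n\|\vg\|$. The claim follows from the first bound in \eqref{eq:EN}, because $n/N\leq(n/N)^{2s}$.
\end{proof}

\section{The regularity exponent}
\label{app:reg}
We recall why A2 holds, for either choice of $V$. Let $P$ be the $L^2$ projection onto $\nabla V$. On every bounded Lipschitz domain, $P$ is bounded on $H^s(\Omega)^3$ for all $s\in(0,1/2)$ \cite{jerison95,fabes98}. This is A2 for $\mu=1$.

For general $\mu$, we use the argument of \cite{jochmann99,bonito13}. Decomposition \eqref{eq:helm} gives
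\begin{align*}
\nabla v=P(I-\mu/\mu_1)\nabla v+P\vf/\mu_1.
\end{align*}
The operator $P(I-\mu/\mu_1)$ has norm at most $1-\mu_0/\mu_1$ on $L^2(\Omega)^3$, and it is bounded on $H^{1/4}(\Omega)^3$ by A1. For small $s>0$, it is therefore a contraction in the interpolation norm of $H^s(\Omega)^3$, and A2 follows from a Neumann series.

If $\mu$ is scalar and Lipschitz continuous, then $(\vB,\nabla(w/\mu))=0$ for $w\in V$, and so
\begin{align*}
(\nabla v,\nabla w)=(\vf/\mu,\nabla w)+(\vB\cdot\nabla\mu^{-1},w).
\end{align*}
The function $\vB\cdot\nabla\mu^{-1}$ is in $L^2(\Omega)$ and has mean zero if $V=H^1(\Omega)$. The last term thus equals $(\vtau,\nabla w)$ for some $\vtau$ with $\|\vtau\|_{H^1(\Omega)}\lesssim\|\vf\|$. Hence $\nabla v=P(\vf/\mu+\vtau)$, and A2 holds for all $s<1/2$. The pull-back of Remark~\ref{rem:curved} preserves $H^s$ for $s<1/2$, so the same is true for such a permeability on a curved Lipschitz domain.

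\end{document}
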